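# Transport from power-law transfer matrices: the sharp exponent, and bounds at every time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damanik and Tcheremchantsev showed that power-law bounds on transfer matrices force the time-averaged moments of a wave packet to grow. We strengthen their moment bound. In particular, we raise the one-energy exponent from $(p-1-4\alpha)/(1+\alpha)$ to $(p-1-2\alpha)/(1+\alpha)$ and prove that this is optimal. We also prove lower bounds at every large time, without averaging. As applications, the Thue–Morse and period doubling Hamiltonians are ballistic up to logarithms at every coupling, and we determine the unaveraged upper transport exponents of the Fibonacci Hamiltonian.

## 1. Introduction

Let
$$(Hu)(n)=u(n+1)+u(n-1)+V(n)u(n)$$
act on $\ell^2(\mathbb Z)$, or on $\ell^2(\mathbb N)$ with $u(0)=0$. The potential is real and may be unbounded. Let $\mu$ be the spectral measure of $\delta_1$, let $\psi(t)=e^{-itH}\delta_1$, and put
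$$M_p(t)=\sum_n|n|^p|\psi(t,n)|^2,\qquad \widetilde M_p(T)=\frac2T\int_0^\infty e^{-2t/T}M_p(t)\,dt .$$
Let $\beta^-(p)$ and $\beta^+(p)$ be the lower and upper limits of $\log(1+M_p(t))/\log t$. Define $\tilde\beta^\pm(p)$ likewise from $\widetilde M_p$.

The transfer matrix $\mathcal T(n,m;z)$ maps $(u(m+1),u(m))^\top$ to $(u(n+1),u(n))^\top$ for solutions of $Hu=zu$. We write $[A]_\delta$ for the $\delta$-neighbourhood of $A\subset\mathbb R$, $|A|$ for Lebesgue measure, and $\langle n\rangle=\max(1,|n|)$. Constants may depend on fixed data, but not on time or length scales.

The hypothesis of [DT03], with $\alpha\ge0$, is the following.

**(H)** For every large integer $N$ there is a nonempty set $A(N)$, inside a fixed compact interval, such that $\|\mathcal T(n,m;E)\|\le CN^\alpha$ for all $E\in A(N)$ and all sites $|n|,|m|\le N$.

We call the sets *nested* if $A(N+1)\subset A(N)$. The *one-energy case* is $A(N)=\{E_0\}$.

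### Previous results

The main theorem of [DT03] gives, with $B=[A(N)]_{1/T}$,
$$\widetilde M_p(T)\ge c\,T^{-1}|B|\,N^{p+1-2\alpha}\qquad\text{at }T=N^{1+\alpha}.\tag{1}$$
In the one-energy case this yields
$$\tilde\beta^-(p)\ge\frac{p-1-4\alpha}{1+\alpha}.\tag{2}$$

Damanik, Sütő and Tcheremchantsev [DST] replaced $|B|$ by $|B|+\mu(B)$. For a fixed set of positive spectral measure, their estimate and [DT05, Theorem 2] give the exponent $\frac p{1+\alpha}(1-\frac{2\alpha}{p+1})$. For such sets [DT05] reaches $p/(1+\alpha)$ when $p>1+2\alpha$, but uses lower scaling bounds on solutions. Sets of positive Lebesgue measure are treated in [GKT]. For positive mosaic potentials, a special class with $\alpha=1$, Nakano and Xia [NX] recently obtained the exponent $(p-3)/2$.

To my knowledge, (2) has remained the best general one-energy bound. All the bounds just listed are time-averaged. Averaging was removed from *upper* bounds in [DT08].

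### New results

**Theorem 1.** Assume (H) and let $p>\max\{1,2\alpha-1\}$. For large $N$ put $L=N^{1-2\alpha/(p+1)}$ and $B=[A(N)]_{1/T}$. Then
$$\widetilde M_p(T)\ge c\,T^{-1}|B|\,N^{p+1-2\alpha}+c\,\mu(B)L^p$$
holds

(a) for all $T\ge LN^\alpha$;

(b) for all $T\ge L^{1+\alpha}$, if the sets are nested and $p>1+2\alpha$.

For $\alpha>0$, part (a) gives (1) at polynomially earlier times under the same hypothesis. In the one-energy case, take $T\asymp L^{1+\alpha}$ in (b). Since $N^{p+1-2\alpha}=L^{p+1}$ and $|B|=2/T$, we get
$$\widetilde M_p(T)\ge c\,T^{\frac{p-1-2\alpha}{1+\alpha}}\qquad(p>1+2\alpha).\tag{3}$$
For a fixed set of positive spectral measure, (b) gives $\widetilde M_p(T)\ge cT^{p/(1+\alpha)}$, with no lower bounds on solutions.

For the next result put $p_k=1+2\alpha+2k(1+\alpha)$.

**Theorem 2.** Assume (H), fix an integer $k\ge1$, and put $B_t=[A(\lceil32t\rceil)]_{1/t}$. For **every** large $t$,
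$$1+M_{2k}(t)\ge c\,|B_t|\,t^{2k-(2k+2)\alpha}/\log t .$$
If the sets are nested, then also
$$M_{p_k}(t)\ge c\,t^{2k}/\log t,\qquad 1+M_{p_k-1}(t)\ge c\,|B_t|\,t^{2k}/\log t .$$

**Corollary 3.** (a) If (H) holds with $\alpha=0$, then $M_p(t)\ge c|B_t|t^p/\log t$ for every $p>0$ and all large $t$.

(b) In the one-energy case, for $k\ge0$ and $p_k\le p\le p_{k+1}$,
$$\beta^-(p)\ge\max\{2kp/p_k,\ 2k+2-(p_{k+1}-p)\}.$$

The exponent in (b) equals that of (3) at every $p_k$, and at every $p\ge1$ if $\alpha=0$. In general it is within $2(1+2\alpha)/p_k$ of it. For $\alpha>0$ it strictly exceeds the averaged exponent (2) whenever that is positive: use the second entry if $p_{k+1}-p<2$, and the first otherwise.

**Theorem 4 (optimality).** For every $\alpha\ge0$, on both $\mathbb N$ and $\mathbb Z$, there is an explicit potential satisfying (H) with $A(N)=\{0\}$ such that
$$\tilde\beta^+(p)\le\beta^+(p)\le\max\Big\{0,\frac{p-1-2\alpha}{1+\alpha}\Big\}\qquad\text{for all }p>0 .$$
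The potential is bounded if $\alpha\le1$.

Thus the exponent in (3) is sharp. I do not claim that Theorem 1(a) is sharp, or that Corollary 3(b) is sharp between the $p_k$ when $\alpha>0$.

We also treat the three models of [DT03]. That paper proves $\tilde\beta^-(p)\ge p-1$ for the Thue–Morse substitution ($0\mapsto01$, $1\mapsto10$), and $\tilde\beta^-(p)\ge(p-5)/2$ for period doubling ($0\mapsto01$, $1\mapsto00$). I know of no later improvement of either bound.

**Theorem 5.** Let $V(n)=\lambda\omega_n$, where $\lambda\ne0$ and $\omega$ is any element of the Thue–Morse or period doubling subshift. Then $M_2(t)\ge ct^2/(\log t)^{57}$ for all large $t$, and
$$\beta^-(p)=\beta^+(p)=p\qquad\text{for all }p>0 .$$

For the Fibonacci Hamiltonian, Damanik, Gorodetski and Yessen [DGY, Theorem 1.6] proved
$$\lim_{p\to\infty}\tilde\beta^\pm(p)/p=\log\varphi/\chi_\lambda\tag{4}$$
for all couplings $\lambda>0$ and all phases. Here $\varphi$ is the golden ratio and $\chi_\lambda$ is the infimum of the unstable Lyapunov exponents of periodic orbits of the trace map at coupling $\lambda$.

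**Theorem 6.** Formula (4) also holds for the unaveraged exponents $\beta^-$ and $\beta^+$.

### Two conventions

Let $\kappa\ge1$ be a nondecreasing function. Call a nonempty subset $A$ of the fixed compact interval *$(\kappa,R)$-good* if
$$\|\mathcal T(n,m;E)\|\le\kappa(\max(|n|,|m|))\qquad(E\in A,\ |n|,|m|\le R).$$
Under (H), the set $A(N)$ is $(\kappa,N)$-good with $\kappa\equiv CN^\alpha$. In the nested case we may take $\kappa(r)=C(1+r)^\alpha$.

Write $\mathbf v(n)=(v(n+1),v(n))^\top$. Suppose $(H-E)v=g$ holds as a difference equation at the sites $m$ with $\min(n,\ell)<m\le\max(n,\ell)$. Variation of constants gives
$$\mathbf v(n)=\mathcal T(n,\ell;E)\mathbf v(\ell)\pm\sum_m g(m)\,\mathcal T(n,m;E)e_1,\tag{5}$$
where the sum is over those sites and the sign is that of $n-\ell$. On $\mathbb N$, terms at negative sites are omitted throughout.

## 2. Proof of Theorem 1

As in [DT03], we use Parseval's formula. The new step is to apply (5) inward and absorb only the sites nearest the origin. The other sites are controlled by the moment itself.

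**Proposition 7.** Let $A$ be $(\kappa,N)$-good, with $N\ge8$. Let $1\le L\le N/2$ be an integer, $T\ge18L\kappa(L)$ and $p>0$. Put $B=[A]_{1/T}$ and
$$D=\kappa(N)^2N^{-p-1}+T^{-2}\sum_{m=L+1}^N\kappa(m)^2m^{-p}.$$
Then
$$\widetilde M_p(T)\ge c\Big(\frac{|B|}{TD}+\frac{\mu(B)}{LD+L^{-p}}\Big).$$

*Proof.* Let $z=x+i/T$ with $x\in[A]_{2/T}$, and choose $E\in A$ with $|z-E|\le3/T$. Put
$$v=(H-z)^{-1}\delta_1,\qquad h(x)=\sum_n|n|^p|v(n)|^2,\qquad S=\max_{|n|\le L}\|\mathbf v(n)\|.$$
By pigeonholing, some integer $\ell\in[N/2,N]$ satisfies
$$\|\mathbf v(\ell)\|^2+\|\mathbf v(-\ell)\|^2\le CN^{-p-1}h(x).$$

Apply (5) with $g=(z-E)v$, based at $\ell$ when $n\ge1$ and at $-\ell$ when $n\le0$. Neither sum contains the source site $1$. Hence
$$S\le C\kappa(N)N^{-(p+1)/2}h(x)^{1/2}+\frac3T\sum_{|m|\le N}\kappa(|m|)|v(m)|.$$
The terms with $|m|\le L$ contribute at most $9L\kappa(L)S/T\le S/2$. Cauchy–Schwarz on the remaining terms gives
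$$S^2\le CD\,h(x).$$

The equation $((H-z)v)(1)=1$ forces $S\ge c$, so $h(x)\ge c/D$. Also,
$$T\operatorname{Im}v(1)=\|v\|^2\le3LS^2+L^{-p}h(x)\le C(LD+L^{-p})h(x).$$
Parseval's formula reads $\widetilde M_p(T)=(\pi T)^{-1}\int_{\mathbb R}h(x)\,dx$. As in [KKL, DST], integrating the Poisson kernel gives $\int_{[A]_{2/T}}\operatorname{Im}v(1)\,dx\ge\frac\pi2\mu(B)$. Integrating the two lower bounds on $h$ proves the claim. ∎

To prove Theorem 1, apply the proposition with $\lfloor c_0L\rfloor$ in place of $L$, for a small fixed $c_0$.

In case (a), take $\kappa\equiv CN^\alpha$. Since $p>1$,
$$D\le C(L^{-p-1}+T^{-2}N^{2\alpha}L^{1-p})\le CL^{-p-1}.$$
In case (b), take $\kappa(r)=C(1+r)^\alpha$. Since $p>1+2\alpha$,
$$D\le C(L^{-p-1}+T^{-2}L^{1+2\alpha-p})\le CL^{-p-1}.$$
In both cases the condition on $T$ in the proposition holds for small $c_0$, and the theorem follows. ∎

## 3. Bounds at every time

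For positive weights with $|\log(w_{n+1}/w_n)|\le a$, the Schrödinger equation gives
$$\Big|\frac d{dt}\|w\psi(t)\|^2\Big|\le4\sinh(a)\,\|w\psi(t)\|^2.\tag{6}$$
Unbounded weights are handled by truncation. In particular, $\|e^{|n|}\psi(t)\|\le e^{1+3t}$. Together with Jensen's inequality, this gives, for $t\ge1$ and $q\ge p>0$,
$$M_p(t)\le Ct^p,\qquad M_p(t)^{q/p}\le M_q(t)\le(8t)^{q-p}M_p(t)+C.\tag{7}$$

Let $u(n;z)$ solve $Hu=zu$ with $u(0;z)=0$ and $u(1;z)=1$. For real $E$, put
$$u_k(n)=u_k(n;E)=\frac1{k!}\,\partial_z^ku(n;z)\big|_{z=E},\qquad u_{-1}=0.$$
Then $(H-E)u_k=u_{k-1}$ as a difference equation. Pairing $\psi(t)$ with $u_k$ gives a quantity whose modulus does not oscillate in time.

**Lemma 8.** Fix $k$ and $b$. Suppose $|u_j(n)|\le t^b$ for $j\le k$ and $|n|\le32t$. Let $r_*$ be the power of two in $[8t,16t)$. Then
$$\sum_{|n|\le r_*}u_k(n)\psi(t,n)=\frac{(-it)^k}{k!}e^{-itE}+O(e^{-t}).$$

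*Proof.* For $0\le s\le t$, put $m_j(s)=e^{isE}\sum_{|n|\le r_*}u_j(n)\psi(s,n)$. At the boundary of the sum, $|\psi(s,n)|\le e^{1-5t}$. Summation by parts therefore gives
$$m_j'=-im_{j-1}+O(e^{-4t}),\qquad m_j(0)=\delta_{j0}.$$
Integrate successively for $j=0,\dots,k$. ∎

**Proposition 9.** Fix $k\ge1$ and $b$. Let $A$ be $(\kappa,32t)$-good, with $\kappa(32t)\le t^b$. Put $W(n)=\langle n\rangle^{2k}\kappa(4\langle n\rangle)^{2k+2}$. For large $t$,
$$\sum_n\langle n\rangle W(n)|\psi(t,n)|^2\ge\frac{ct^{2k}}{\log t},\qquad \sum_nW(n)|\psi(t,n)|^2\ge\frac{c\,|[A]_{1/t}|\,t^{2k}}{\log t}.$$

*Proof.* Let $E\in A$. Induction using (5), based at site $1$, gives
$$|u_j(n;E)|\le C_jr^j\kappa(r)^{j+1}\qquad(\langle n\rangle\le r\le32t).\tag{8}$$
So Lemma 8 applies.

For $r=2,4,\dots,r_*$, let $f_r$ be the restriction of $\psi(t)$ to $r/2<|n|\le r$. Let $f_1$ be its restriction to $|n|\le1$. Put
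$$\chi_r(n)=\min\{1,(2-|n|/r)_+\},\qquad v_{r,E}=\chi_r\,u_k(\cdot\,;E).$$
Lemma 8 and Cauchy–Schwarz give
$$t^{2k}\le C\log t\sum_r|\langle v_{r,E},f_r\rangle|^2.\tag{9}$$
We have $(H-E)v_{r,E}=\chi_ru_{k-1}+[H,\chi_r]u_k$, and $\chi_r$ is $1/r$-Lipschitz. Hence (8) implies
$$\|v_{r,E}\|+r\|(H-E)v_{r,E}\|\le b_r:=Cr^{k+1/2}\kappa(2r)^{k+1}.$$
With (9), this proves the first inequality.

For the second, let $E_1,\dots,E_\nu$ be a maximal $1/t$-separated subset of $A$. Then $|[A]_{1/t}|\le4\nu/t$. The last display gives
$$|\langle v_{r,E_j},f_r\rangle|\le b_r\,\|(1-ir(H-E_j))^{-1}f_r\|.$$
By the spectral theorem, and since $r\le16t$,
$$\sum_j|\langle v_{r,E_j},f_r\rangle|^2\le b_r^2\|f_r\|^2\sup_x\sum_j\frac1{1+r^2(x-E_j)^2}\le C\,\frac tr\,b_r^2\|f_r\|^2.$$
Sum (9) over the $E_j$ and divide by $t$. ∎

*Proof of Theorem 2 and Corollary 3.* The two choices of $\kappa$ from Section 1 give Theorem 2. For Corollary 3(a), choose $2k\ge p$ and use (7). The additive constants are absorbed because $|B_t|\ge2/t$. For (b), use the two inequalities between moments in (7), starting from $p_k$ and from $p_{k+1}$ respectively. When $k=0$ the first entry of the maximum is trivial. ∎

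## 4. Proof of Theorem 4

For $j\ge2$ put
$$\xi_j=\pi2^{-j},\qquad Q_j=8\cdot2^{j\alpha},\qquad a_j=2Q_j^{-1}\sin\xi_j,\qquad b_j=2Q_j\sin\xi_j.$$
On $\mathbb N$, let $V$ be the concatenation of stages $s=2,3,\dots$. Stage $s$ consists of the block $(0,0)^{2^s}$, followed by the blocks
$$(b_j,a_j)^{2^s}\quad\text{and}\quad(-b_j,-a_j)^{2^s}\qquad(2\le j\le s).$$
Exponents denote repetition. Stage $s$ ends at a site $N_s\asymp s2^s$. On $\mathbb Z$, extend $V$ by $V(n)=V(2-n)$. The potential is bounded if $\alpha\le1$.

**Step 1: energy zero.** The transfer matrix $P$ over the pair $\pm(b_j,a_j)$ at energy zero has trace $a_jb_j-2=-2\cos2\xi_j$. Direct computation gives
$$(-P)^k=\cos(2k\xi_j)I+\frac{\sin(2k\xi_j)}{\cos\xi_j}\begin{pmatrix}-\sin\xi_j&\mp Q_j^{-1}\\ \pm Q_j&\sin\xi_j\end{pmatrix}.$$
Thus each of these blocks has transfer matrix $I$, as does each zero block.

Let $v,w$ be the zero-energy solutions with $\mathbf v(0)=e_1$ and $\mathbf w(0)=e_2$. On $\mathbb Z$ they are respectively even and odd about site $1$. The formula shows that $|w(n)|\le2$ and $|v(n)|\le C\langle n\rangle^\alpha$. Every entry of a transfer matrix has the form $\pm(v(n)w(m)-w(n)v(m))$, so (H) holds with $A(N)=\{0\}$.

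Let $\|\cdot\|_N$ be the $\ell^2$ norm on $[1,N]$. A block with $j=s$ contributes at least $2^{s-1}Q_s^2$ to $\|v\|_{N_s}^2$. Hence $\|v\|_N^2\ge c_\varepsilon N^{1+2\alpha-\varepsilon}$. Here and in the rest of this section, $\varepsilon>0$ is small and fixed.

**Step 2: little spectral mass lies near zero.** We use the classical Christoffel function argument. Let $v_E$ be the solution at energy $E$ with $v_E(1)=1$, and with $v_E(0)=0$ on $\mathbb N$ or $v_E(0)=E/2$ on $\mathbb Z$.

Substituting $H$ into the polynomial $E\mapsto v_E(n)$ and applying the result to $\delta_1$ gives $\delta_n$ on $\mathbb N$, and $(\delta_n+\delta_{2-n})/2$ on $\mathbb Z$. Therefore $f(E)=\sum_{n=1}^Nv(n)v_E(n)$ satisfies $\int f^2d\mu\le\|v\|_N^2$. By (5),
$$\|v_E-v\|_N\le|E|\,\|w\|_N+C|E|N^{1+\alpha}\|v_E\|_N.$$
For $|E|\le cN^{-1-\alpha}$ this implies $\|v_E-v\|_N\le\frac12\|v\|_N$, and so $f(E)\ge\frac12\|v\|_N^2$. Thus
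$$\mu\{|E|\le cN^{-1-\alpha}\}\le4\|v\|_N^{-2}\le CN^{-1-2\alpha+\varepsilon}.\tag{10}$$

**Step 3: all other energies are blocked.** Put
$$\Gamma_N(z)=\max_{1\le n,m<N}\|\mathcal T(n,m;z)\|,\qquad d_N=N^{-1-\alpha+\varepsilon},\qquad\varepsilon'=\frac{\varepsilon}{2+2\alpha}.$$
We claim that, for large $N$,
$$\Gamma_N(z)\ge(1+|z|)^2e^{N^{\varepsilon'}}\qquad(z\in\mathbb C,\ |z|\ge d_N).\tag{11}$$

Take the largest $s$ with $N_s<N$, so that $2^s\asymp N/\log N$. If $|z|\ge2\sqrt2$, the zero block of stage $s$ has spectral radius at least $(|z|/2)^{2^{s+1}}$, which proves (11).

Otherwise, let $j\ge2$ be least with $4a_j\le|z|$. Then $j\le s$ and $2^j\le CN^{1-2\varepsilon'}$. Moreover $|z|\le b_j/4$, because $b_2/4\ge2\sqrt2$ and $4a_{j-1}\le b_j/4$ for $j>2$.

Choose $(b,a)=\pm(b_j,a_j)$ so that $\operatorname{Re}(zb)\ge0$. The transfer matrix over this pair has trace $\zeta-2$, where
$$\zeta=(z-a)(z-b)=-zb\,(1-a/z)(1-z/b).$$
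We have $|\arg\zeta|\ge\frac\pi2-2\arcsin\frac14>\frac\pi3$ and $|\zeta|\ge2ab=8\sin^2\xi_j$. If $e^\gamma$ is the spectral radius of this matrix, then
$$4\cosh\gamma=|\zeta|+|\zeta-4|\ge4+|\zeta|-\operatorname{Re}\zeta\ge4+4\sin^2\xi_j.$$
So $\gamma\ge c2^{-j}$, and the corresponding block of stage $s$ has norm at least $\exp(c2^{s-j})$. This proves (11).

**Step 4: dynamics.** We use the contour method of [DT07, DT08], with an energy cutoff. Let $|\operatorname{Im}z|=1/t$ and $\phi_z=(H-z)^{-1}\delta_1$. Let $\Pi_N$ be the projection onto the sites $|n|\ge N$.

Let $y$ be the solution at energy $z$ that satisfies the left boundary condition (Dirichlet, or square summability at $-\infty$), normalized by $y(1)=1$. For $1\le m\le n$, the Green function is $y(m)\phi_z(n)$. Hence $|y(m)|\,\|1_{n\ge N}\phi_z\|\le t$ for $1\le m\le N$.

On $n\ge1$ the Wronskian of $y$ and $\phi_z$ has modulus one, and $|\phi_z|\le t$. Thus $\Gamma_N(z)\le4t\max_{1\le m\le N}|y(m)|$. Using the reflection symmetry on $\mathbb Z$, we obtain
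$$\|\Pi_N\phi_z\|\le\min\{t,\ Ct^2/\Gamma_N(z)\}.$$

If $g$ is entire and bounded on $|\operatorname{Im}z|\le1/t$, Cauchy's formula gives
$$\|\Pi_Ne^{-itH}g(H)\delta_1\|\le\int_{|\operatorname{Im}z|=1/t}|g(z)|\,\|\Pi_N\phi_z\|\,|dz|.\tag{12}$$
To justify the infinite contour, insert a factor $e^{-\tau z^2}$ and let $\tau\downarrow0$.

Put $N_*=t^{1/(1+\alpha-\varepsilon)}$. If $N\ge N_*$, the whole contour lies in $|z|\ge d_N$. Taking $g=1$ gives $\|\Pi_N\psi(t)\|\le CN^{2+2\alpha}e^{-N^{\varepsilon'}}$.

If $t^\varepsilon\le N<N_*$, put $d=N^\varepsilon d_N>1/t$ and $g(z)=(1-e^{-z^2/d^2})^m$. On the contour $|g|\le(1+e)^m$, and $|g|\le(2N^{-2\varepsilon})^m$ where $|z|\le d_N$. Since $t\le N^{1/\varepsilon}$, a large fixed $m$ makes (12) at most $CN^{-1-\alpha}$.

On the real line, $0\le1-g(x)\le\min\{1,me^{-x^2/d^2}\}$. By (10),
$$\|(1-g(H))\delta_1\|^2\le\mu\{|E|\le N^\varepsilon d\}+m^2e^{-2N^{2\varepsilon}}\le CN^{-1-2\alpha+7\varepsilon}.$$
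Hence $\|\Pi_N\psi(t)\|^2\le CN^{-1-2\alpha+7\varepsilon}$ in this range. Summing over dyadic $N$ gives
$$M_p(t)\le Ct^{p\varepsilon}+C(\log t)\,N_*^{(p-1-2\alpha+7\varepsilon)_+}.$$
Letting $\varepsilon\to0$ bounds $\beta^+(p)$. The inequality $\tilde\beta^+\le\beta^+$ follows by averaging. ∎

## 5. Proof of Theorem 5

**Proposition 10.** Consider either model, with $\lambda\neq0$. For every large integer $K$, a fixed compact interval contains at least $c2^KK^{-8}$ energies, mutually separated by $c2^{-K}K^{-24}$, at which
$$\|\mathcal T(n,m;E)\|\le CK^6\qquad(|n-m|\le2^K).$$

This implies Theorem 5. Choose $K$ with $64t\le2^K<128t$. The energies form a $(CK^6,32t)$-good set whose $1/t$-neighbourhood has measure at least $cK^{-32}$. Proposition 9 with $k=1$ gives
$$K^{24}(1+M_2(t))\ge cK^{-32}t^2/\log t.$$
This is the bound on $M_2$, and (7) then gives $\beta^\pm(p)=p$ for all $p$.

To prove the proposition, we compare the substitution with angle doubling. At the level of traces, Liu and Lv [LL] used this comparison, and Birkhoff sums of $\log|2\sin x|$, to show that the Thue–Morse spectrum has dimension one. Here we need to control the matrices themselves.

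Let $X_j(E)$ and $Y_j(E)$ be the transfer matrices over the $j$-th substitution images of $0$ and $1$. Then $X_{j+1}=Y_jX_j$. Also $Y_{j+1}=X_jY_j$ for Thue–Morse, and $Y_{j+1}=X_j^2$ for period doubling. Put
$$J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad R_\theta=e^{\theta J}.$$

### 5.1. Frames

**Lemma 11.** There are absolute constants $c_1,C_1$ with the following property. Suppose $M\in SL_2(\mathbb R)$, $\sin\phi\ne0$, and $d=\|M-R_\phi\|\le c_1|\sin\phi|$. Then $M=WR_\theta W^{-1}$, where
$$|\theta-\phi|\le C_1d,\qquad\|W^{\pm1}-I\|\le C_1d/|\sin\phi|,$$
and $W,\theta$ depend continuously on $M,\phi$.

*Proof.* Write $M=aI+Y$ with $Y$ traceless, and put $s=\sin\phi\,\sqrt{\det(Y/\sin\phi)}$. Then $a=\cos\phi+O(d)$, $s=\sin\phi+O(d)$ and $a^2+s^2=1$. This defines $\theta$ near $\phi$.

The matrix $J'=Y/s$ satisfies $J'^2=-I$ and $J'=J+O(d/|\sin\phi|)$. Take $W=(I-J'J)/2$, which satisfies $J'W=WJ$. ∎

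A *frame* at level $j$ is a pair $(Z_j,\theta_j)\in GL_2(\mathbb R)\times\mathbb R$ with $Z_j^{-1}X_jZ_j=R_{\theta_j}$. Its *defect* is
$$d_j=\|D_j-I\|,\qquad\text{where }D_j=Z_j^{-1}Y_jX_j^{-1}Z_j.$$
In this frame, $X_{j+1}$ becomes $D_jR_{2\theta_j}$. The matrix $Y_{j+1}X_{j+1}^{-1}$ becomes $R_{\theta_j}D_jR_{\theta_j}^{-1}D_j^{-1}$ for Thue–Morse, and $D_j^{-1}$ for period doubling.

We have $\|[R_\theta,D]\|\le2|\sin\theta|\,\|D-I\|$, and $\|D^{-1}-I\|=\|D-I\|$ when $\det D=1$. Put $m(\theta)=2|\sin\theta|$ for Thue–Morse and $m(\theta)=1$ for period doubling. If $\sin2\theta_j\ne0$ and $d_j\le c_1|\sin2\theta_j|$, Lemma 11 gives a frame $Z_{j+1}=Z_jW_j$ with
$$\begin{gathered}|\theta_{j+1}-2\theta_j|\le C_1d_j,\qquad\|W_j^{\pm1}-I\|\le C_1d_j/|\sin2\theta_j|,\\ d_{j+1}\le m(\theta_j)\,d_j(1+d_j)\,\|W_j\|\,\|W_j^{-1}\|.\end{gathered}\tag{13}$$

### 5.2. A starting frame

**Lemma 12.** For every $\rho>0$ there is a level $r$ with the following property. For all small $h>0$, some compact interval $I_0$, lying in a fixed bounded set, carries a continuous level-$r$ frame such that
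$$\theta_r(I_0)\supset[h/2,3h],\qquad d_r\le\rho h,\qquad\|Z_r\|\,\|Z_r^{-1}\|\le C/h.$$

*Proof.* Let $M(E)$ be a product of at least two one-step matrices. Differentiation gives
$$M^{-1}M'=-JG,\qquad G=\sum_iM_i^\top e_1e_1^\top M_i,$$
where $M_0=I,M_1,\dots$ are the proper partial products. The first two terms already make $G$ positive definite.

*Thue–Morse.* As in [DT03], take $E_0$ with $E_0(E_0-\lambda)=2$. There $X_1^2=Y_1^2=-I$, and hence $X_3=Y_3=I$. Take $r=4$. At energy $E_0+x$,
$$X_4=I-xJG+O(x^2),\qquad Y_4X_4^{-1}=X_3Y_3X_3^{-1}Y_3^{-1}=I+O(x^2).$$
Write $-JG=\sqrt{\det G}\,ZJZ^{-1}$ and put $\phi=x\sqrt{\det G}$. Then $Z^{-1}X_4Z=R_\phi+O(\phi^2)$.

*Period doubling.* At every energy, $Y_jX_j^{-1}=U^{(-1)^j}$ with $U=\begin{pmatrix}1&-\lambda\\0&1\end{pmatrix}$. At energy zero, $X_1=-U$ and $Y_1=-I$. So for $r\ge2$ we have $X_r(0)=U^a$ with $a\ge2^{r-2}$. Choose $r$ so that $a\ge8/\rho$.

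The lower left entry of $X_r(E)$ is $-G_{11}E+O(E^2)$. Put
$$E=-\frac{\phi^2}{a\lambda G_{11}},\qquad Z=\operatorname{diag}\Big(1,\frac\phi{a\lambda}\Big).$$
Then $Z^{-1}X_rZ=R_\phi+O(\phi^2)$ and $\|Z^{-1}U^{\pm1}Z-I\|=\phi/a$.

In both cases, let $\phi$ range over $[h/4,4h]$ and apply Lemma 11. It gives $W=I+O(h)$ and $\theta_r=\phi+O(h^2)$, so $Z_r=ZW$ is the required frame. ∎

Fix a sufficiently small absolute constant $\rho$, and renumber the levels so that $r$ becomes $0$. Choose $h=\pi2^{-l}\in(K^{-6}/2,K^{-6}]$ with $l$ an integer, and put $\epsilon=\rho h$.

### 5.3. Many angles are admissible

Call $\vartheta\in[h,2h]$ *admissible* if
$$\sum_{j=0}^K\frac\epsilon{|\sin2^j\vartheta|}\le4\rho,\qquad\prod_{i=0}^{j-1}2|\sin2^i\vartheta|\le22\quad(j\le K).\tag{14}$$
We show that the admissible angles have measure at least $chK^{-2}$.

On $\mathbb R/\pi\mathbb Z$ with normalized measure, the function $g(x)=\log|2\sin x|-1/K$ has mean $-1/K$ and bounded $L^2$ norm. Let $\Omega$ be the set where all its Birkhoff sums under doubling are nonpositive. The maximal ergodic theorem says that $\int_{\Omega^c}g\ge0$. Hence $\int_\Omega g\le-1/K$, and Cauchy–Schwarz gives $|\Omega|\ge cK^{-2}$.

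For $\vartheta$ uniform in $[h,2h]$, the angle $2^l\vartheta$ is uniform modulo $\pi$. The factors $2|\sin2^i\vartheta|$ with $i\le l-4$ are at most one, and the next three are at most two. So if $2^l\vartheta\in\Omega$, all the products in (14) are at most $8e<22$.

The terms with $j\le l-2$ contribute at most $\pi\rho$ to the sum in (14). For each $j\ge l-1$, the event $|\sin2^j\vartheta|<K^{-4}$ has probability at most $K^{-4}$. Discarding these events for $j\le K$ costs probability $O(K^{-3})$, and makes the rest of the sum $O(\rho/K)$. This proves the claim.

In particular, there are at least $c2^KK^{-8}$ admissible angles that are $2^{-K}$-separated.

### 5.4. Each admissible angle gives an energy

Fix an admissible $\vartheta$ and put $\eta=44C_1\epsilon$. We construct nested compact intervals $I_0\supset\dots\supset I_K$. Each $I_j$ will carry a continuous level-$j$ frame with
$$\theta_j(I_j)=[2^j\vartheta-\eta,\,2^j\vartheta+\eta],\qquad d_j\le44\epsilon.\tag{15}$$
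For $j=0$, shrink the interval of Lemma 12.

Suppose (15) holds through level $j<K$. By (14), $|\sin2^i\vartheta|\ge\epsilon/(4\rho)$ for all $i\le K$. For small $\rho$ we therefore have, on $I_j$,
$$|\sin2\theta_j|\ge\tfrac12|\sin2^{j+1}\vartheta|\ge d_j/c_1.$$
So (13) applies. It gives $|\theta_{j+1}-2\theta_j|\le\eta$. By continuity, $\theta_{j+1}$ maps some compact subinterval $I_{j+1}$ onto the interval required in (15).

Also $m(\theta_i)\le m(2^i\vartheta)(1+\eta/|\sin2^i\vartheta|)$ for $i\le j$. Iterating (13) and using (14) gives
$$d_{j+1}\le22\epsilon\exp\Big(C\sum_{i=0}^K\frac\epsilon{|\sin2^i\vartheta|}\Big)\le22\epsilon\,e^{4C\rho}\le44\epsilon,$$
because $C$ is absolute. This completes the induction. Choose any $E(\vartheta)\in I_K$.

### 5.5. The transfer matrices are small

At $E(\vartheta)$, estimates (13)–(15) bound $\prod_j(1+d_j)$ and $\prod_j\|W_j^{\pm1}\|$ by an absolute constant.

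Consider a prefix of a level-$K$ block that consists of whole level-$0$ blocks. By binary expansion, its matrix is $P=P_0P_1\cdots P_K$ with $P_j\in\{I,X_j,Y_j\}$. The matrix $\widehat P_j=Z_j^{-1}P_jZ_j$ has norm at most $1+d_j$, and
$$Z_0^{-1}PZ_0=\widehat P_0W_0\widehat P_1W_1\cdots W_{K-1}\widehat P_K\,(W_0\cdots W_{K-1})^{-1}.$$
So this matrix is bounded. Its inverse is bounded too, since its determinant is one.

Any subword of the potential that is no longer than a level-$K$ block lies within two consecutive level-$K$ blocks. Apart from two end pieces of bounded length, its matrix is a product of at most three of the above prefix matrices or their inverses. Its norm is therefore at most
$$C\|Z_0\|\,\|Z_0^{-1}\|\le C/h\le CK^6.\tag{16}$$

### 5.6. The energies are separated

Let $E=E(\vartheta)$ and $E'=E(\vartheta')$. Telescoping and (16) give
$$\|X_j(E)-X_j(E')\|\le C2^Kh^{-2}|E-E'|\qquad(j\le K).$$
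Suppose $|E-E'|\le c2^{-K}h^4$ with $c$ small. Then $|\cos\theta_j(E)-\cos\theta_j(E')|\le\epsilon^2$. By (15), for every $j\le K$ the angle $2^j\vartheta'$ is within $\eta'=2\eta+3\epsilon$ of $\pm2^j\vartheta+2\pi\mathbb Z$.

We claim that $2^j|\vartheta-\vartheta'|\le\eta'$ for all $j\le K$. For $j=0$ this holds because $\vartheta,\vartheta'\in[h,2h]$ and $\eta'<h$.

If it holds for $j<K$, then $2^{j+1}|\vartheta-\vartheta'|\le2\eta'$. The minus sign at level $j+1$ would force $|\sin2^{j+1}\vartheta|\le3\eta'/2$, which contradicts (14) for small $\rho$. So the sign is plus and the multiple of $2\pi$ is zero. This proves the claim.

Thus $|\vartheta-\vartheta'|<2^{-K}$. The separated angles of §5.3 therefore give energies separated by $c2^{-K}h^4$. Together with (16), this proves Proposition 10. ∎

## 6. Proof of Theorem 6

Here $V(n)=\lambda\chi_{[1-1/\varphi,1)}(n/\varphi+\omega\bmod1)$.

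**Upper bound.** Apply (6) with $w_n=\langle n\rangle^{p/2}$. It gives
$$1+M_p(t)\le C\int_t^{t+1}(1+M_p(s))\,ds\le Ct\,(1+\widetilde M_p(t)).$$
Hence $\beta^+(p)\le\tilde\beta^+(p)+1$, and (4) gives the upper bound.

**Lower bound.** Let $s_0=0$, $s_1=1$ and $s_{k+1}=s_ks_{k-1}$ be the Fibonacci words. Their transfer matrices satisfy $Y_{k+1}=Y_{k-1}Y_k$. The half-traces $x_k(z)$ satisfy
$$(x_{k+1},x_k,x_{k-1})=\Theta^k(\ell(z)),$$
where $\Theta(x,y,w)=(2xy-w,x,y)$ and $\ell(z)=(\frac{z-\lambda}2,\frac z2,1)$.

The map $\Theta$ preserves $x^2+y^2+w^2-2xyw$, and $\ell(\mathbb R)$ lies on the regular level surface with value $1+\lambda^2/4$. We use two facts from [DGY, §1.4 and Theorem 1.5]:

- The points of this surface with bounded full orbit form a locally maximal compact transitive hyperbolic set $\Lambda$.
- The line $\ell(\mathbb R)$ meets the stable lamination of $\Lambda$, and does so transversally.

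Fix a periodic point $P\in\Lambda$ with period $q$ and unstable exponent $\chi$, and let $\chi'>\chi$. The stable manifold of the orbit of $P$ is dense in the lamination, whose leaves vary continuously in $C^1$ on compact pieces. By transversality it contains a point $\ell(E_0)$.

The eigenvalues of $D\Theta^q(P)$ are the two multipliers on the surface and $1$. In a suitable norm, $\Theta^q$ is therefore $e^{q\chi'}$-Lipschitz on a ball around $P$ in $\mathbb C^3$. Iterating along the orbit of $\ell(E_0)$ gives
$$|x_j(z)|\le C\qquad\text{for }j\le k+1,\quad|z-E_0|\le ce^{-\chi'k}.\tag{17}$$

We pass from traces to matrices as in [IT], for $z$ in this disc. The identity $Y_{j+1}=2x_jY_{j-1}-Y_{j-2}^{-1}$ gives $\|Y_j\|\le C^j$ for $1\le j\le k+1$.

Next, for $2\le j\le k$, the matrix of any prefix of $s_j$ is a linear combination of $I,Y_{j-1},Y_j,Y_{j+1}$ with coefficients at most $C^j$. Indeed, a prefix of $s_{j+1}$ has matrix $Q$ or $QY_j$, where $Q$ is the matrix of a prefix of $s_j$. Substitute $Y_{j-1}=Y_{j+1}Y_j^{-1}$. By Cayley–Hamilton, each of the resulting eight words is a combination of $I,Y_j,Y_{j+1},Y_{j+2}$ whose coefficients are fixed polynomials in $x_j,x_{j+1},x_{j+2}$. By (17), this proves the induction step.

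Every subword of $s_k$ therefore has a transfer matrix of norm at most $C^k$. By linear recurrence of the Fibonacci word, $s_k$ contains all subwords of length at most $c\varphi^k$ of the potential, for any phase.

Choose $k$ with $\varphi^k\asymp\langle n\rangle$ and apply Cauchy's estimate on the disc in (17). For every $l\ge0$ we get
$$|u_l(n;E_0)|\le C_l\langle n\rangle^{\gamma+l\sigma},\qquad\sigma=\chi'/\log\varphi,$$
with $\gamma$ independent of $l$. Lemma 8 and Cauchy–Schwarz now give
$$1+M_{2\gamma+2+2l\sigma}(t)\ge c_l\,t^{2l}\qquad\text{for all large }t.$$
By Jensen's inequality, $\beta^\pm(p)/p$ is nondecreasing in $p$. Letting $l\to\infty$ shows that $\lim_{p\to\infty}\beta^-(p)/p\ge\log\varphi/\chi'$. Finally, let $\chi'\downarrow\chi$ and take the supremum over $P$. ∎
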